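# Sharp Convergence Rates for Entropy Stable Discontinuous Galerkin Schemes on Moving Meshes

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine convergence rates of the semi-discrete entropy stable discontinuous Galerkin spectral element method (DGSEM) on moving curved meshes, for smooth periodic solutions of symmetrizable systems. Previous estimates for such flux differencing schemes concern static meshes and give order $N$ for polynomial degree $N$. We strengthen the entropy inequality of the scheme to a relative entropy inequality and combine it with explicit correctors. This gives the optimal order $N+1$ on smooth moving meshes, provided that no wave speed relative to the element faces vanishes and, for odd $N$, that the dissipation is nondegenerate. For $N\ge2$ and definite dissipation, the result extends to uniform refinements of unstructured hexahedral meshes.

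The condition on the wave speeds cannot be dropped. For the Burgers equation we prove that the exact order is $N$, $N+\frac14$ or $N+\frac12$, depending on the mesh motion and the dissipation. Finally, we show that penalizing derivative jumps of the entropy variables removes the condition. The modified scheme is conservative, free stream preserving and entropy stable. On smooth meshes it has order $N+1$ for every smooth solution and every $N\ge1$.

## 1 Introduction

Flows in deforming domains are commonly computed in the Arbitrary Lagrangian-Eulerian (ALE) framework, where the conservation law is pulled back to a fixed reference domain. The Jacobian of this transformation obeys the geometric conservation law (GCL) [17]. A scheme needs a discrete counterpart of the GCL in order to preserve constant states.

A second requirement is nonlinear stability. The two-point fluxes of Tadmor [16] conserve a convex entropy. Flux differencing with summation-by-parts (SBP) operators carries this property to high order [7], in particular to the DGSEM with Legendre-Gauss-Lobatto (LGL) nodes [3, 8]. Schnücke, Krais, Bolemann and Gassner [14] extended the construction to moving curved hexahedral meshes; see also Yamaleev et al. [19]. The main result of [14] is a semi-discrete entropy balance. It bounds the total entropy while the discrete solution exists, but it does not bound the error.

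The classical error analysis of DG methods for systems [20] does not cover flux differencing. Worku, Del Rey Fernández and Zingg [18] proved convergence of continuous SBP schemes for homogeneous fluxes. Ranocha [13] proved order $N$ for entropy conservative SBP schemes and general systems in $d$ dimensions, when $N>d/2$. Chen, Liu and Shu [4] proved order $N$ for entropy stable DG schemes on simplicial meshes, under an a priori bound that they justify for $N>1+d/2$. These results concern static meshes, and $N$ is the order of the truncation error. Experiments show better rates: up to $N+\frac12$ in [4] and about $N+1$ in [14]. Hindenlang and Gassner [9] found that the observed rate depends on the parity of $N$, on the surface flux and on the Mach number.

The natural conjecture is that a suitable surface dissipation gives order $N+1$, or at least $N+\frac12$, for every smooth solution. We prove the following.

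1. The scheme of [14] satisfies an error bound expressed through the smallest wave speed relative to the mesh. If that speed does not vanish, the order is $N+1$. For odd $N$ this needs nondegenerate dissipation (Theorems 3.5 and 3.8).
2. Both forms of the conjecture are false for every $N\ge2$ and every dissipation matrix (Theorem 4.1).
3. On smooth meshes, order $N+1$ holds with no condition on the wave speeds once derivative jumps are penalized (Theorem 3.7).

Several tools come from earlier work. The relative entropy is due to Dafermos and DiPerna [5, 6]. Its discrete use on static meshes, including the cancellation of the linear terms, is due to Ranocha [13]. Comparison with a corrected solution goes back to Strang [15], and correction functions for linear DG schemes appear in [2]. For linear equations with central fluxes, order $N+1$ for even $N$ on uniform meshes is known; see [12]. Derivative jump penalties are an established stabilization [1, 11].

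Section 2 treats the one dimensional building blocks. Section 3 presents the scheme and proves the error estimates. Section 4 proves the lower bounds. Two technical proofs are given in the appendices.

## 2 Basic concepts in one dimension

### 2.1 The error of the LGL derivative

Let $\xi_0<\dots<\xi_N$ be the LGL nodes, $\omega_k$ the weights and $\mathcal D$ the derivative matrix. We identify nodal vectors with polynomials in $\mathbb P^N$. The quadrature $\langle v,z\rangle_N=\sum_k\omega_kv_k\cdot z_k$ is exact up to degree $2N-1$, which gives the SBP property
$$\omega_k\mathcal D_{kl}+\omega_l\mathcal D_{lk}=\delta_{kl}(\delta_{kN}-\delta_{k0}).$$
Write $\Delta v=v(1)-v(-1)$, and define $\eta_\pm\in\mathbb P^N$ by $\langle\eta_\pm,v\rangle_N=v(\pm1)$. For $v\in\mathbb P^N$ the Legendre polynomials satisfy
$$\langle P_N,v'\rangle_N=0,\qquad \langle P_{N-1},v'\rangle_N=N\langle P_N,v\rangle_N,\qquad P_N'=\eta_+-(-1)^N\eta_- .\tag{2.1}$$
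The first identity is orthogonality, and the third follows from it by integration by parts. In the second, both sides vanish if $\deg v<N$. Both equal $2$ for $v=P_N$, since $\langle P_N,P_N\rangle_N=2/N$.

**Lemma 2.1.** *Let $g$ be smooth on the element $y=y_c+h\xi$, $|\xi|\le1$, with interpolant $\mathbb I^Ng$. Let $p_*=\prod_k(\xi-\xi_k)$. For $0\le k\le N$,*
$$\partial_\xi^k(g-\mathbb I^Ng)=\frac{h^{N+1}}{(N+1)!}\,g^{(N+1)}\,p_*^{(k)}(\xi)+O(h^{N+2}),\tag{2.2}$$
*where $g^{(N+1)}$ may be evaluated anywhere in the element. At the nodes, $D=h^{-1}\mathcal D$ satisfies*
$$Dg=g'+c_Nh^NP_N(\xi)\,g^{(N+1)}+O(h^{N+1}),\qquad c_N=-\frac{2^NN!}{(2N)!}.\tag{2.3}$$
*If $g$ depends smoothly on parameters, both expansions may be differentiated with respect to them.*

*Proof.* Interpolation reproduces the Taylor polynomial of degree $N$, and its error for $\xi^{N+1}$ is $p_*$. This gives (2.2). Since $p_*$ is a multiple of $(\xi^2-1)P_N'$, Legendre's equation shows that $p_*'$ is a multiple of $P_N$. Comparing leading coefficients gives (2.3). The remainders are linear in $g$ and bounded by its $C^{N+2}$ norm, which proves the last statement. ∎

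### 2.2 The cell problem

Let $[\![e]\!]$ be the right trace minus the left trace at an interface. On each element the DG derivative with central fluxes is
$$\mathcal Se=\mathcal De+\tfrac12\eta_+[\![e]\!]_{\rm right}+\tfrac12\eta_-[\![e]\!]_{\rm left}.$$
It is skew-adjoint on a periodic uniform mesh.

Let $r\in(\mathbb P^N)^p$ be repeated in every element, so that $[\![r]\!]=-\Delta r$. For a matrix $A$ and a vector $z$ put
$$L(A,r,z)=A\,\mathcal Sr-\tfrac12z\,(\eta_+-\eta_-).$$
Integration by parts gives
$$\langle L(A,r,z),v\rangle_N=-\langle Ar,v'\rangle_N+g\cdot\Delta v,\qquad g=\tfrac12A\big(r(1)+r(-1)\big)-\tfrac12z.\tag{2.4}$$
The DG operator with flux matrix $A$ and dissipation matrix $K$ corresponds to $z=-K\Delta r$. In view of (2.3), we want this operator to cancel a multiple of $P_N$.

**Lemma 2.2.** *Let $r=\rho_1P_{N-1}+\rho_2P_N$ and $NA\rho_1=\tau$. Suppose that $z=2A\rho_2$ if $N$ is even, and $z=2A\rho_1$ if $N$ is odd. Then $g=0$ and $L(A,r,z)=-\tau P_N$.*

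*Proof.* By parity, $\frac12(r(1)+r(-1))$ equals $\rho_2$ for even $N$ and $\rho_1$ for odd $N$. Hence $g=0$, and (2.1) and (2.4) give the claim. ∎

We have $\Delta r=2\rho_1$ for even $N$ and $\Delta r=2\rho_2$ for odd $N$. For $z=-K\Delta r$ the solution is therefore
$$\rho_1=\frac1NA^{-1}\tau,\qquad \rho_2=\begin{cases}-A^{-1}K\rho_1,&N\text{ even},\\ -K^{-1}A\rho_1,&N\text{ odd}.\end{cases}\tag{2.5}$$
Thus only odd degrees need dissipation. For even degrees, strong dissipation in a slow wave makes the corrector large. Both facts agree with the tables in [9].

With a penalty on derivative jumps, the cell problem is solvable for singular $A$ as well.

**Lemma 2.3.** *Let $S,B_0,\dots,B_{N-1}$ be symmetric positive definite, $SA$ symmetric, and $\mathcal H$ symmetric positive semidefinite. Let $b$ be a linear functional on $(\mathbb P^N)^p$ that vanishes on constants. Then there is a unique $r$ with mean zero such that*
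$$\langle L(A,r,-\mathcal HS\Delta r),v\rangle_N+\sum_{k=0}^{N-1}B_kS\Delta r^{(k)}\cdot\Delta v^{(k)}=b(v)\qquad\text{for all }v\in(\mathbb P^N)^p.$$
*It is a locally Lipschitz function of $(A,S,\mathcal H,b)$. If $\mathcal H$ is positive definite, $B_0=0$ is allowed.*

*Proof.* Both sides vanish for constant $v$, so this is a square linear system on the polynomials with mean zero. Take $v=Sr$. The terms containing $A$ in (2.4) are $\mp\frac12\Delta(r\cdot SAr)$ and cancel. The left side becomes
$$\tfrac12\Delta v\cdot\mathcal H\Delta v+\sum_k\Delta v^{(k)}\cdot B_k\Delta v^{(k)}.$$
If $v$ has degree $n\ge1$, then $\Delta v^{(n-1)}\ne0$ and this expression is positive. So the system is invertible, and Cramer's rule gives the Lipschitz dependence. ∎

## 3 Convergence of the entropy stable DGSEM on moving meshes

### 3.1 Building blocks of the discretization

We consider $\partial_tu+\sum_l\partial_{x_l}f_l(u)=0$ in a periodic box in $\mathbb R^d$, $d\le3$. The states lie in an open convex set $\mathcal U\subset\mathbb R^p$. The fluxes are smooth, and there is a smooth entropy $s$ with $s''>0$ and entropy fluxes $f_l^s$. Put
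$$w=s',\qquad \phi=w\cdot u-s,\qquad \psi_l=w\cdot f_l-f_l^s.$$
Then $\partial\phi/\partial w=u$, $\partial\psi_l/\partial w=f_l$, and $s''f_l'$ is symmetric. We make three assumptions.

**(A1)** The solution $u$ is smooth on $[0,T]$ and takes values in $\mathcal U$.

**(A2)** The box is tiled by finitely many curved blocks $X([0,1]^d,t)$. Each block map $X$ is smooth and has positive Jacobian determinant. The parametrizations of a common face agree up to a symmetry of the face and a period. Each block is divided into congruent cubes $y=y_c+h\xi$, $\xi\in[-1,1]^d$, and the element maps interpolate $X$ at the LGL nodes.

We call the mesh *smooth* if there is one block and $X(\cdot,t)$ extends to a diffeomorphism from $\mathbb R^d/\mathbb Z^d$ onto the periodic box, smoothly in $t$. The mesh motion used in the experiments of [14] is of this type.

**(A3)** The fluxes $G_l(\nu,\nu',a,b)$ are smooth and symmetric under $(\nu,a)\leftrightarrow(\nu',b)$. With $\bar\nu=\frac12(\nu+\nu')$ they satisfy $G_l(\nu,\nu',a,a)=f_l(a)-\bar\nu_la$ and the entropy condition of [14],
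$$(w(a)-w(b))\cdot G_l=\psi_l(a)-\psi_l(b)-\bar\nu_l\,(\phi(a)-\phi(b)).\tag{3.1}$$
The dissipation matrix $\mathcal H(m,\nu,a,b)$ for a scaled face normal $m\neq0$ is locally Lipschitz, symmetric and positive semidefinite. The choice $\mathcal H=0$ is allowed.

In [14], $\mathcal H$ is assembled from Cartesian matrices weighted by the components of the normal. Semidefiniteness is guaranteed if these weights are taken in absolute value.

In a block let $J=\det\nabla_yX$, $m^\alpha=J\nabla_xy^\alpha$ and $\nu=\partial_tX$. From now on $u$ is a function of $(y,t)$. The GCL and the conservation law read
$$\partial_tJ=\sum_\alpha\partial_\alpha(m^\alpha\cdot\nu),\qquad J\partial_tu+\sum_\alpha A_\alpha\partial_\alpha u=0,\qquad A_\alpha=m^\alpha\cdot f'(u)-(m^\alpha\cdot\nu)I.\tag{3.2}$$
We also set $\mathcal H_\alpha=\mathcal H(m^\alpha,\nu,u,u)$ and $K_\alpha=\mathcal H_\alpha s''(u)$.

Let $D_\alpha$ be the operator $D$ in direction $\alpha$. For $d\le2$, the discrete metric terms $m_h^\alpha$ are the cofactors of $(D_\beta X)_\beta$. For $d=3$ they are given by the curl form [10]
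$$(m_h^\alpha)_n=D_\gamma(X_{n''}D_\beta X_{n'})-D_\beta(X_{n''}D_\gamma X_{n'}),\qquad(\alpha,\beta,\gamma),\ (n,n',n'')\text{ cyclic}.\tag{3.3}$$
They satisfy $\sum_\alpha D_\alpha m_h^\alpha=0$. On a face they depend only on the face data, so the outward vectors of two neighbors are opposite.

Constants may depend on $u$, $X$, $N$, $T$ and the fluxes, but never on $h$.

### 3.2 The semi-discrete method

Let $i,j$ index the nodes, with face nodes counted once for each element. Let $\mu_i$ be $h^d$ times the tensor product weight, and put
$$(Y,Z)_h=\sum_i\mu_iY_i\cdot Z_i,\qquad \|Y\|_h^2=(Y,Y)_h.$$
This norm is equivalent to the $L^2$ norm of the piecewise polynomial. All nodal estimates below therefore give $L^2$ estimates, up to the interpolation error $O(h^{N+1})$.

Two nodes facing each other across a face carry the weight $\sigma$, which is $h^{d-1}$ times the face quadrature weight. We write $\langle\cdot,\cdot\rangle_\Gamma$ and $|\cdot|_\Gamma$ for the corresponding inner product and norm on all faces. Inside a block, faces are oriented by increasing $y^\alpha$. Block faces have any fixed orientation.

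Define vectors $n_{ij}\in\mathbb R^d$ as follows.

- If $i\ne j$ lie in one element on a line in direction $\alpha$, with one dimensional indices $k,l$, then $n_{ij}=\mu_ih^{-1}\mathcal D_{kl}\,(m^\alpha_{h,i}+m^\alpha_{h,j})$.
- If $i,j$ face each other, then $n_{ij}=\pm\sigma m_{h,i}^\alpha$, pointing out of the element of $i$.
- Otherwise $n_{ij}=0$.

The SBP property and the metric identities give
$$n_{ij}=-n_{ji},\qquad\sum_jn_{ij}=0,\qquad|n_{ij}|\le Ch^{d-1}.\tag{3.4}$$
Put $\nu_{ij}=\frac12n_{ij}\cdot(\nu_i+\nu_j)$ and
$$G_{ij}(a,b)=n_{ij}\cdot G(\nu_i,\nu_j,a,b),\qquad F_{ij}(a,b)=n_{ij}\cdot F(\nu_i,\nu_j,a,b),$$
where $F_l=G_l-f_l(a)+\bar\nu_la$. Consistency and symmetry imply
$$F(\nu,\nu',a,a)=0,\qquad \partial_bF_l(\nu,\nu,a,a)=-\partial_aF_l(\nu,\nu,a,a)=\tfrac12(f_l'(a)-\nu_lI).\tag{3.5}$$

The discrete GCL is $\mu_i\dot J_{h,i}=\sum_j\nu_{ij}$, and $J_h(0)$ is the Jacobian determinant of the element maps. For a nodal function $V(t)$ define
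$$R_0(V)_i=\frac{d}{dt}(J_{h,i}V_i)+\frac1{\mu_i}\sum_jG_{ij}(V_i,V_j)=J_{h,i}\dot V_i+\frac1{\mu_i}\sum_jF_{ij}(V_i,V_j).$$
The scheme starts from the nodal values $U(0)=u(\cdot,0)$ and requires, for all nodal $Z$,
$$(Z,R_0(U))_h+\tfrac12\big\langle[\![Z]\!],\mathcal H(U)[\![w(U)]\!]\big\rangle_\Gamma+\Pi(Z,w(U))=0.\tag{3.6}$$
Here $\mathcal H(U)=\mathcal H(m_h,\nu,U^-,U^+)$, and $\Pi$ is a symmetric positive semidefinite bilinear form.

For $\Pi=0$ this is the moving mesh DGSEM of [14]: the diagonal entries of $\mathcal D$ cancel the interior fluxes in its surface terms. A nonzero $\Pi$ is introduced in Section 3.5.

**Lemma 3.1.** *The nodal differences $m_h^\alpha-m^\alpha$, $J_h-J$ and $\dot J_h-\partial_tJ$ are $O(h^N)$. In particular, $J_h\ge c>0$ for small $h$. There are smooth functions $\tau_\alpha(y,t)$ on each block, independent of $h$ and periodic on a smooth mesh, such that*
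$$R_0(u)=h^N\sum_\alpha\tau_\alpha(y,t)P_N(\xi^\alpha)+O(h^{N+1})\quad\text{at all nodes}.\tag{3.7}$$

The proof is given in Appendix A.

### 3.3 Discrete relative entropy stability

For a nodal function $V$ and face values $\theta$, define the residual $R(V,\theta)$ by
$$(Z,R(V,\theta))_h=(Z,R_0(V))_h+\tfrac12\big\langle[\![Z]\!],\mathcal H(V)\theta\big\rangle_\Gamma+\Pi(Z,w(V)).\tag{3.8}$$
The usual residual has $\theta=[\![w(V)]\!]$. Allowing other values of $\theta$ will let the dissipation absorb part of the error.

**Theorem 3.2.** *Let $h$ be small, let $U$ solve (3.6), and let $U,V$ take values in a fixed compact convex subset of $\mathcal U$. Suppose that $|\dot V_i|\le C$, that $|\theta|\le Ch$, and that $|V_i-V_j|\le Ch$ whenever $n_{ij}\ne0$. Put $Z=w(U)-w(V)$, $\zeta=[\![w(V)]\!]-\theta$ and*
$$\mathcal E=\sum_i\mu_iJ_{h,i}\big(s(U_i)-s(V_i)-w(V_i)\cdot(U_i-V_i)\big).$$
*Then*
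$$\frac{d\mathcal E}{dt}+\tfrac14\big\langle[\![Z]\!],\mathcal H(U)[\![Z]\!]\big\rangle_\Gamma+\Pi(Z,Z)\le C\mathcal E+C|\zeta|_\Gamma^2-(Z,R(V,\theta))_h .\tag{3.9}$$

*Proof.* Let $e=U-V$. The quantities $\mathcal E$, $\|e\|_h^2$ and $\|Z\|_h^2$ are comparable. By (3.1) and (3.4), every nodal $Y$ satisfies
$$\sum_{i,j}w(Y_i)\cdot G_{ij}(Y_i,Y_j)+(\dot J_h,\phi(Y))_h=\tfrac12\sum_{i,j}n_{ij}\cdot(\psi(Y_i)-\psi(Y_j))=0.\tag{3.10}$$
This is the entropy conservation identity of [14]. Writing the summand of $\mathcal E$ as $\mu J_h(s(U)-w(V)\cdot U+\phi(V))$, we obtain
$$\dot{\mathcal E}=\big(Z,\tfrac{d}{dt}(J_hU)\big)_h-(\dot J_h,\phi(U)-\phi(V))_h-(s''(V)e,J_h\dot V)_h .$$
We insert the definition of $R_0(U)$ and use (3.10) for both $U$ and $V$. This gives
$$\dot{\mathcal E}=(Z,R_0(U))_h-(s''(V)e,J_h\dot V)_h+\tfrac12\sum_{i,j}\big(w(V_i)-w(V_j)\big)\cdot\big(G_{ij}(U_i,U_j)-G_{ij}(V_i,V_j)\big).$$

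Expand the last sum about $V$. The quadratic remainder is $O(\|e\|_h^2)$, because $|n_{ij}|\,|w(V_i)-w(V_j)|\le Ch^d$. Since $G_{ij}(a,b)=-G_{ji}(b,a)$, the linear part equals
$$\sum_{i,j}(w(V_i)-w(V_j))\cdot\partial_aG_{ij}(V_i,V_j)\,e_i.$$
Differentiating (3.1) with respect to $a$ in the direction $e_i$ gives
$$(w(a)-w(b))\cdot\partial_aG_{ij}(a,b)\,e_i=-s''(a)e_i\cdot F_{ij}(a,b).$$
Consequently,
$$\dot{\mathcal E}=(Z,R_0(U))_h-(s''(V)e,R_0(V))_h+O(\|e\|_h^2).$$
By (3.5) and the hypotheses, $R_0(V)$ is bounded. We may therefore replace $s''(V)e$ by $Z$ at the cost of $O(\|e\|_h^2)$.

Subtracting (3.8) from (3.6) yields
$$\begin{aligned}(Z,R_0(U)-R_0(V))_h={}&-(Z,R(V,\theta))_h-\Pi(Z,Z)-\tfrac12\big\langle[\![Z]\!],\mathcal H(U)([\![Z]\!]+\zeta)\big\rangle_\Gamma\\&-\tfrac12\big\langle[\![Z]\!],(\mathcal H(U)-\mathcal H(V))\theta\big\rangle_\Gamma .\end{aligned}$$
The last term is $O(\|e\|_h^2)$, since $\mathcal H$ is Lipschitz and $\sigma|\theta|\le Ch^d$. Young's inequality for the semidefinite form $\mathcal H(U)$ completes the proof. ∎

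For constant $V$ and $\theta=0$, all remainders in this proof vanish, and the calculation returns the periodic entropy balance of [14].

**Corollary 3.3.** *Let $(V,\theta)$ satisfy the hypotheses of Theorem 3.2 on $[0,T]$, with $|V-u|\le Ch$. Put*
$$\varepsilon^2=\|(U-V)(0)\|_h^2+\int_0^T\big(\|R(V,\theta)\|_h^2+|\zeta|_\Gamma^2\big)\,dt.$$
*If $h$ and $h^{-d/2}\varepsilon$ are small enough, then $U$ exists on $[0,T]$ and $\max_t\|U-V\|_h\le C\varepsilon$.*

*Proof.* Choose $\delta>0$ so that the closed $\delta$-neighborhood of the convex hull of the range of $u$ lies in $\mathcal U$. As long as $\max_i|U_i-u_i|\le\delta$, (3.9) and Gronwall's lemma give $\|U-V\|_h\le C\varepsilon$. Hence
$$\max_i|U_i-u_i|\le Ch^{-d/2}\varepsilon+Ch\le\delta/2.$$
The scheme is a locally Lipschitz ODE, so the solution and the estimate continue up to $T$. ∎

### 3.4 The error estimate on smooth meshes

In this subsection the mesh is smooth and $\Pi=0$. We first linearize the scheme. Let $e$ be a nodal function with $|e|\le Ch$. The mean value theorem, (3.5) and Lemma 3.1 give
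$$R_0(u+e)_i-R_0(u)_i=J_{h,i}\dot e_i+\frac1h\sum_\alpha A_\alpha(y_i,t)(\mathcal S_\alpha e)_i+O\Big(|e_i|+\max_{n_{ij}\neq0}|e_j|\Big).\tag{3.11}$$
Indeed, all arguments of $\partial_aF$ and $\partial_bF$ that occur are within $O(h)$ of $(\nu_i,\nu_i,u_i,u_i)$, and $|n_{ij}|/\mu_i\le C/h$.

**Lemma 3.4.** *Let $r_\alpha(y,t,\cdot)\in(\mathbb P^N)^p$ be Lipschitz in $(y,t)$, and let $\vartheta_\alpha(y,t)\in\mathbb R^p$. Both are periodic in $y$ and may depend on $h$. Assume that*
$$h^N(|r|+|\vartheta|)+h^{N+1}|\partial_tr|\le C.$$
*With suprema taken over the points within distance $2h$ of $y$, put*
$$\Lambda=1+|\vartheta|+|\partial_tr|+\sup|r|+\max_\alpha|A_\alpha|\,\sup|\nabla_yr|.$$
*Suppose that a function $M(y,t)$ satisfies, for every $\alpha$,*
$$\big|\tau_\alpha P_N+L(A_\alpha,r_\alpha,\mathcal H_\alpha\vartheta_\alpha)\big|+h^{1/2}\big|\vartheta_\alpha+s''(u)\Delta r_\alpha\big|+h\Lambda\le CM.\tag{3.12}$$
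*Let $\varepsilon=h^N\big(\int_0^T\|M\|_h^2\,dt\big)^{1/2}$. If $h$ and $h^{-d/2}\varepsilon$ are small enough, then $\max_t\|U-u\|_h\le C\varepsilon$.*

*Proof.* Define
$$V_i=u_i+h^{N+1}\sum_\alpha r_\alpha(y_i,t,\xi_i^\alpha),\qquad\theta=h^{N+1}\vartheta_\alpha\ \text{ on faces normal to }y^\alpha.\tag{3.13}$$
This pair satisfies the hypotheses of Corollary 3.3.

Apply (3.11) at node $i$, and freeze the argument $y$ of each $r_\beta$ at $y_i$. The freezing error is $O(h^{N+1}\Lambda)$. For $\beta\ne\alpha$, the frozen $r_\beta$ is constant along lines in direction $\alpha$, so $\mathcal S_\alpha$ annihilates it. On the faces, $\mathcal H(V)=\mathcal H_\alpha+O(h)$. Together with (3.7), this gives
$$R(V,\theta)=h^N\sum_\alpha\big(\tau_\alpha P_N+L(A_\alpha,r_\alpha,\mathcal H_\alpha\vartheta_\alpha)\big)(\xi^\alpha)+O(h^{N+1}\Lambda)=O(h^NM).$$

Only $r_\alpha$ jumps across a face normal to $y^\alpha$. Since $h^N|r|\le C$, Taylor expansion of $w$ gives
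$$\zeta=-h^{N+1}\big(\vartheta_\alpha+s''(u)\Delta r_\alpha\big)+O(h^{N+2}|r|)=O(h^{N+1/2}M).$$
Hence $|\zeta|_\Gamma\le Ch^N\|M\|_h$. Finally, the Sobolev inequality in time gives
$$\max_t\|V-u\|_h^2\le Ch^{2N+2}\int_0^T\big(\|r\|_h^2+\|\partial_tr\|_h^2\big)dt\le C\varepsilon^2.$$
Corollary 3.3 now proves the claim. ∎

Let $\sigma_{\min}$ denote the smallest singular value, and define the Lipschitz function
$$\lambda(y,t)=\begin{cases}\min_\alpha\sigma_{\min}(A_\alpha),&N\text{ even},\\ \min_\alpha\min\{\sigma_{\min}(A_\alpha),\sigma_{\min}(K_\alpha)\},&N\text{ odd}.\end{cases}$$
Since $s''A_\alpha$ is symmetric, $\sigma_{\min}(A_\alpha)$ is comparable to the smallest modulus of a wave speed relative to the faces normal to $y^\alpha$. For Roe dissipation ($K_\alpha=|A_\alpha|$) and for Rusanov dissipation, the two definitions of $\lambda$ are comparable.

**Theorem 3.5.** *Let the mesh be smooth, $\Pi=0$ and $N\ge1$. Put*
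$$M_h=\min\Big\{1,\frac{h^{1/2}}{\lambda},\frac h{\lambda^3}\Big\},\qquad\varepsilon_h=h^N\|M_h\|_{L^2([0,1]^d\times(0,T))}.$$
*If $h$ and $h^{-d/2}\varepsilon_h$ are small enough, then $U$ exists on $[0,T]$ and*
$$\max_{0\le t\le T}\|U-u\|_h\le C\varepsilon_h .$$

*Proof.* Let $\chi$ be Lipschitz with $0\le\chi\le1$, $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Put $\chi_1=\chi(\lambda/h^{1/2})$ and $\chi_2=\chi(\lambda/h^{1/4})$. Omitting the index $\alpha$, we choose $r=\rho_1P_{N-1}+\rho_2P_N$ with $\rho_1=\chi_1A^{-1}\tau/N$ and
$$\begin{aligned}\rho_2&=-\chi_2A^{-1}K\rho_1,&\vartheta&=-2\chi_2\,s''\rho_1&&(N\text{ even}),\\ \rho_2&=-\chi_1K^{-1}\tau/N,&\vartheta&=-2s''\rho_2&&(N\text{ odd}).\end{aligned}$$
We check the three terms in (3.12).

*First term.* By Lemma 2.2 it equals $(1-\chi_1)|\tau P_N|$. It is supported in $\{\lambda\le2h^{1/2}\}$, where $M_h\ge c$.

*Second term.* It vanishes for odd $N$. For even $N$ it equals $2h^{1/2}(1-\chi_2)|s''\rho_1|\le Ch^{1/2}/\lambda$. It is supported in $\{h^{1/2}\le\lambda\le2h^{1/4}\}$, where $h^{1/2}/\lambda\le CM_h$.

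*Third term.* The vector $\rho_1$, and $\rho_2$ for odd $N$, is supported in $\{\lambda\ge h^{1/2}\}$. It is $O(\lambda^{-1})$, and its first derivatives are $O(\lambda^{-2})$. For even $N$, the vector $\rho_2$ is supported in $\{\lambda\ge h^{1/4}\}$. It is $O(\lambda^{-2})$, and its first derivatives are $O(\lambda^{-3})$. Since $\lambda$ is bounded, $h$ times each of these bounds is at most $CM_h$ on the respective support. Also $h\le CM_h$.

Because $\lambda$ is Lipschitz, $M_h$ changes by at most a constant factor over distances $O(h)$. Thus $h\Lambda\le CM_h$, and the nodal and $L^2$ norms of $M_h$ are comparable. Finally, $|r|+|\vartheta|\le Ch^{-1/2}$ and $h|\partial_tr|\le C$. Lemma 3.4 applies with $M=M_h$. ∎

**Corollary 3.6.** *For small $h$, the error $\max_t\|U-u\|_h$ has the following bounds.*

1. *It is $O(h^{N+1})$ for every $N\ge1$, if $\lambda>0$ everywhere.*
2. *It is $O(h^{N+\kappa/4})$ if $N>d/2$ and, for some $0<\kappa<2$, the set $\{\lambda<\delta\}$ has space-time measure $O(\delta^\kappa)$.*
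3. *It is $O(h^N)$ in all cases, if $N>d/2$.*

*Proof.* In case 1 we have $M_h\le Ch$, and $N+1>d/2$. In case 3 use $M_h\le1$. In case 2, a dyadic decomposition gives
$$\|M_h\|_{L^2}^2\le C\sum_{k\ge0}4^{-k}(2^kh^{1/2})^\kappa\le Ch^{\kappa/2}.\qquad∎$$

### 3.5 Optimal order without a condition on the wave speeds

Fix symmetric positive definite $p\times p$ matrices $B_0,\dots,B_{N-1}$. Let $\partial_\xi$ be the derivative in the reference coordinate normal to a face, and set
$$\Pi(Z,W)=\sum_{k=0}^{N-1}\big\langle[\![\partial_\xi^kZ]\!],B_k[\![\partial_\xi^kW]\!]\big\rangle_\Gamma .\tag{3.14}$$
On a smooth mesh all faces are included. On a general mesh, block faces are omitted. The penalty couples only elements that share a face.

**Theorem 3.7.** *The scheme (3.6), (3.14) is conservative, preserves constant states and satisfies $\frac d{dt}(J_h,s(U))_h\le0$. On a smooth mesh, for every $N\ge1$ and all small $h$, its solution exists on $[0,T]$ and*
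$$\max_{0\le t\le T}\|U-u\|_h\le Ch^{N+1}.$$
*If the matrices $\mathcal H_\alpha$ are positive definite, one may take $B_0=0$. In particular, for $N=1$ the scheme of [14] with such dissipation always has order two on a smooth mesh.*

*Proof.* The form $\Pi$ vanishes if either argument is constant. This gives conservation and free stream preservation. Testing (3.6) with $w(U)$ and using (3.10) gives the entropy inequality.

Let $r_\alpha$ have Lipschitz norms bounded independently of $h$. Put $\vartheta_\alpha=-s''\Delta r_\alpha$, and define $(V,\theta)$ by (3.13). By (2.2), on a face normal to $y^\alpha$,
$$[\![\partial_\xi^kw(V)]\!]=h^{N+1}\big(b_{\alpha k}-s''(u)\Delta r_\alpha^{(k)}\big)+O(h^{N+2}),\qquad b_{\alpha k}=\frac{\Delta p_*^{(k)}}{(N+1)!}\,\partial_\alpha^{N+1}w(u).$$
The coefficients may be evaluated anywhere in the adjacent elements.

Consider one line of nodes in direction $\alpha$ in one element. A test polynomial $v$ on this line has jump $-v^{(k)}(1)$ at the right face and jump $v^{(k)}(-1)$ at the left face. Hence, up to $O(h^{N+1})$, the penalty adds $h^N\sum_\alpha q_\alpha(\xi^\alpha)$ to the residual computed in Lemma 3.4, where
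$$\langle q_\alpha,v\rangle_N=\sum_kB_k\big(s''\Delta r_\alpha^{(k)}-b_{\alpha k}\big)\cdot\Delta v^{(k)}.$$

Now choose $r_\alpha$ by Lemma 2.3, with $A=A_\alpha$, $S=s''(u)$, $\mathcal H=\mathcal H_\alpha$ and
$$b(v)=-\langle\tau_\alpha P_N,v\rangle_N+\sum_kB_kb_{\alpha k}\cdot\Delta v^{(k)}.$$
This functional vanishes on constants. The resulting $r_\alpha$ is Lipschitz and independent of $h$, and all terms of order $h^N$ cancel. So $R(V,\theta)=O(h^{N+1})$, $\zeta=O(h^{N+2})$ and $V-u=O(h^{N+1})$. Since $N+1>d/2$, Corollary 3.3 finishes the proof. ∎

### 3.6 Unstructured block meshes

The blocks in (A2) may form an arbitrary conforming hexahedral mesh. The correctors then fail to match across block faces. For the scheme of [14], a second corrector supported in one layer of elements repairs the mismatch.

**Theorem 3.8.** *Assume (A1)–(A3) and $N\ge2$. For small $h$, the solution exists on $[0,T]$ and $\max_t\|U-u\|_h$ has the following bounds.*

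1. *It is $O(h^N)$ for $\Pi=0$.*
2. *It is $O(h^{N+1})$ for $\Pi=0$, if on every closed block all $A_\alpha$ are invertible and all $\mathcal H(\pm m^\alpha,\nu,u,u)$ are positive definite.*
3. *It is $O(h^{N+1/2})$ for the penalty (3.14), with no further condition.*

The proof is given in Appendix B.

## 4 Sharpness of the estimates

We consider the Burgers equation with period one and
$$s=\tfrac12u^2,\qquad G=\tfrac16(a^2+ab+b^2)-\tfrac12\bar\nu(a+b),\qquad u_0(x)=\tfrac12+\sin2\pi x,\qquad T<\tfrac1{2\pi}.$$
We write $\mathrm{err}=\max_{t\le T}\|U-u\|_h$. The symbol $\asymp$ denotes upper and lower bounds with constants independent of $h$.

**Theorem 4.1.** *Let $N\ge2$, $\Pi=0$ and $h$ be small.*

*(a) On the mesh $X=y+tu_0(y)$, we have $\mathrm{err}\asymp h^N$ for every $\mathcal H$.*

*On the static mesh $X=y$, the following statements hold.*

*(b) For every $\mathcal H$, we have $\mathrm{err}\ge ch^{N+1/2}$. For $\mathcal H=\max(|a|,|b|)$ and for $\mathcal H=\frac12|a+b|$, we have $\mathrm{err}\asymp h^{N+1/2}$.*

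*(c) If $N$ is even and $\mathcal H$ is a positive constant, then $\mathrm{err}\asymp h^{N+1/4}$.*

*(d) If $N$ is odd and $\mathcal H=0$, then $\mathrm{err}\asymp h^N$.*

*Proof.* **Upper bounds.** Corollary 3.6 gives $\mathrm{err}\le Ch^N$ in all cases. On the static mesh $A=u$, and $u(\cdot,t)$ has two simple zeros, which do not move. So Corollary 3.6 with $\kappa=1$ gives the upper bound in (c).

For the two fluxes in (b), $K=|u|$. In Lemma 3.4 take
$$\rho_1=\chi(|u|/h)\,\frac{\tau}{Nu},\qquad\rho_2=-\operatorname{sign}(u)\rho_1,\qquad\vartheta=-\Delta r,$$
in accordance with (2.5). Since $\partial_tu=-u\,\partial_yu$, we have $\Lambda\le C/(|u|+h)$. Thus (3.12) holds with $M=h/(|u|+h)$, and $\|M\|_h\le Ch^{1/2}$.

**The truncation error does not vanish.** Let $u_0(y_0)=0$. Here
$$2F=(b-a)\big(\tfrac13(2a+b)-\bar\nu\big).$$
In (a), we have $u=\nu=u_0(y)$, so $A=0$, $\partial_tu=0$ and $2F=-\frac16(b-a)^2$ along the solution. On the static mesh, $J_h=1$ and $2F=\frac13b^2$ for $a=0$. In both cases, formula (A.3) shows that $\tau(y_0,0)$ is a nonzero multiple of $\partial_y^{N+1}(u_0^2)(y_0)$.

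Now $u_0^2=\frac34+\sin2\pi y-\frac12\cos4\pi y$. At $y_0$, the $(N+1)$-st derivative of the cosine term is $2^N$ times as large in modulus as that of the sine term, which is nonzero. Hence $\tau$ has one sign and is bounded away from zero on some set $|y-y_0|\le\delta_0$, $t\le T_0$.

**A duality inequality.** Let $e=U-u$. Since $|e|\le Ch^{N-1/2}\le Ch$, we may use (3.11). Also $\mathcal H(U)=K+O(h)$. Test (3.6) with a nodal function $v(t)$ and integrate by parts in time. Use that $\mathcal S$ is skew-adjoint and that $\|\mathcal S(Av)-A\mathcal Sv\|_h\le Ch\|v\|_h$. The result is
$$\Big|\int_0^{T_0}(v,R_0(u))_h\,dt\Big|\le C\,\mathrm{err}\,\max_t\Big(\|v\|_h+\|\dot v\|_h+h^{-1}\|A\mathcal Sv-\mathcal Bv\|_h\Big),\tag{4.1}$$
where on each element
$$\mathcal Bv=\tfrac12K\big(\eta_-[\![v]\!]_{\rm left}-\eta_+[\![v]\!]_{\rm right}\big).$$

**Test functions.** Let $\beta\ge0$ be smooth and supported in $[-1,1]$, with $\beta(0)=1$. Put $\beta_\delta=\beta((y-y_0)/\delta)$. Let $q=P_N-1$ for even $N$ and $q=P_N-\xi$ for odd $N$. Then $q(\pm1)=0$ and $\langle P_N,q\rangle_N=2/N$.

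- In (a), take $\delta=\delta_0$ and $v=\beta_\delta\,q(\xi)$. Then $A=0$ and $\mathcal Bv=0$.
- In (b), take $\delta=h$. Let $v=q$ on one element containing $y_0$ and $v=0$ elsewhere. Then $\mathcal Bv=0$, and $A=O(h)$ on the support of $\mathcal Sv$.
- In (c), take $\delta=h^{1/2}$ and $v=\beta_\delta\,(P_N(\xi)+u\,\xi/K)$. On its support $u=O(\delta)$. By (2.1), $\mathcal Sv=\beta_\delta(\eta_+-\eta_-)+O(\delta)$. Moreover $[\![v]\!]=-2\beta_\delta u/K$, so $\mathcal Bv=\beta_\delta u\,(\eta_+-\eta_-)$ at the nodes. Hence $A\mathcal Sv-\mathcal Bv=O(\delta^2)=O(h)$.
- In (d), take $\delta=\delta_0$ and $v=\beta_\delta P_N(\xi)$. Here $\mathcal B=0$. By (2.1), $\mathcal S$ annihilates the periodically repeated $P_N$ for odd $N$. So $\mathcal Sv=O(h)$.

In each case $v$, $\dot v$ and $h^{-1}(A\mathcal Sv-\mathcal Bv)$ are bounded and supported on a set of length $O(\delta)$. The maximum in (4.1) is therefore $O(\delta^{1/2})$. By (3.7), the left side of (4.1) is at least $ch^N\delta$. Hence $\mathrm{err}\ge ch^N\delta^{1/2}$, which is the claimed lower bound in all four cases. ∎

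Parts (a) and (c) show that bound 3 of Corollary 3.6, and bound 2 with $\kappa=1$, cannot be improved under (A3). Part (b) exhibits the gain of exactly half an order over the truncation error, as suggested by the experiments in [4]. In all four examples, the penalized scheme has order $N+1$ by Theorem 3.7.

## 5 Conclusions

The entropy balance of the moving mesh DGSEM extends to a relative entropy inequality. For smooth solutions and fine meshes, this yields existence of the discrete solution and an error bound. The leading truncation error is a Legendre mode of degree $N$ in each direction. The scheme gains a full order when the cell problem for this mode is uniformly solvable. Vanishing relative wave speeds can prevent the gain, whatever the dissipation matrix. On smooth meshes, a penalty on derivative jumps always restores it.

The results are semi-discrete, periodic and restricted to uniform refinements of a block mesh. For $N=1$, $d\ge2$ and degenerate dissipation, the smallness condition in Theorem 3.5 remains a hypothesis. For Roe dissipation and simple zeros of a wave speed, we have proved order $N+\frac12$ only in the Burgers example. Whether it holds for systems in several dimensions is left open.

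## Appendix A. Proof of Lemma 3.1

Call a nodal function an *expansion of $g$* if it has the form
$$g+h^N\sum_\beta P_N(\xi^\beta)g_\beta+O(h^{N+1}),$$
with smooth functions $g,g_\beta$ of $(y,t)$ that are independent of $h$. Sums, products and time integrals of expansions are expansions.

**Metric terms.** The vector $m_h^\alpha$ is computed using only the operators $D_\beta$ with $\beta\ne\alpha$. It is therefore defined for every value of $y^\alpha$. Lemma 2.1, with the other coordinates as parameters, gives
$$m_h^\alpha=m^\alpha+h^N\sum_{\beta\ne\alpha}P_N(\xi^\beta)\,m^{\alpha\beta}+h^{N+1}\varrho^\alpha .\tag{A.1}$$
On each line in direction $\alpha$, the remainder $\varrho^\alpha$ is smooth in $y^\alpha$, uniformly in $h$.

For $d\le2$ this is immediate. For $d=3$, apply (2.3) first to the inner and then to the outer derivative in (3.3). This is allowed because the two derivatives act in different variables. One finds
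$$(m^{\alpha\beta})_n=c_N\big[\partial_\gamma(X_{n''}\partial_\beta^{N+1}X_{n'})-\partial_\beta^{N+1}(X_{n''}\partial_\gamma X_{n'})\big].$$
The coefficient $m^{\alpha\gamma}$ is obtained by exchanging $\beta$ and $\gamma$ and changing the sign. The undifferentiated factor $X_{n''}$ cancels, so these coefficients are periodic on a smooth mesh.

**Two-point sums.** Let $\Phi(y,z,t)$ be smooth, with one component for each space direction. At a face pair, $y_j=y_i$, and $n_{ij}$ equals the omitted diagonal term $2\mu_ih^{-1}\mathcal D_{kk}m_{h,i}^\alpha$. Therefore
$$\frac1{\mu_i}\sum_jn_{ij}\cdot\Phi(y_i,y_j)=\sum_\alpha D_\alpha\Big[z\mapsto\big(m_h^\alpha(y_i)+m_h^\alpha(z)\big)\cdot\Phi(y_i,z)\Big](y_i).\tag{A.2}$$
For the two choices of $\Phi$ below this also holds at block faces, because $u$ and $\nu$ are continuous there. By (A.1) and (2.3), the right side of (A.2) is an expansion of
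$$\sum_\alpha\partial_{z^\alpha}\big[(m^\alpha(y)+m^\alpha(z))\cdot\Phi(y,z)\big]_{z=y}.$$

**The Jacobian.** Take $\Phi=\frac12(\nu(y)+\nu(z))$. Then $\dot J_h$ is an expansion of $\sum_\alpha\partial_\alpha(m^\alpha\cdot\nu)=\partial_tJ$. By (2.3), $J_h(0)$ is an expansion of $J(\cdot,0)$. Hence $J_h$ is an expansion of $J$. Denote its coefficients by $J_\beta$.

**The residual.** Take $\Phi=F(\nu(y),\nu(z),u(y),u(z))$. By (3.5), the sum (A.2) is an expansion of $\sum_\alpha A_\alpha\partial_\alpha u$. Thus $R_0(u)$ is an expansion of $J\partial_tu+\sum_\alpha A_\alpha\partial_\alpha u=0$, which is (3.7). For $d=1$ we have $m_h^1=1$, and
$$\tau=J_1\,\partial_tu+c_N\,\partial_z^{N+1}\big[2F(\nu(y),\nu(z),u(y),u(z))\big]_{z=y}.\tag{A.3}$$
∎

## Appendix B. Proof of Theorem 3.8

Throughout, $\theta=[\![w(V)]\!]$, so that $\zeta=0$, and we write $R(V)$ for the residual. The *layer* consists of the elements that touch a block boundary. Its volume is $O(h)$, and the weights $\sigma$ of its faces sum to $O(1)$. Formula (3.11) remains valid if exterior traces are used at block faces.

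**Parts 1 and 3.** For part 1, apply Corollary 3.3 with $V=u$. For part 3, use the correctors of Theorem 3.7 in each block. The residual is $O(h^{N+1})$ outside the layer and $O(h^N)$ inside it. Hence $\|R(V)\|_h\le Ch^{N+1/2}$, and Corollary 3.3 applies.

**Part 2.** *Step 1: the weak form.* Let $\varrho$ be a nodal function with $|\varrho|+|\dot\varrho|\le C$. By (3.11) and integration by parts,
$$\begin{aligned}(Z,R(u+h^{N+1}\varrho))_h={}&(Z,R_0(u))_h-h^{N+d}\sum_{\rm elements}\sum_\alpha\langle A_\alpha\varrho,\partial_{\xi^\alpha}Z\rangle_N\\&-h^{N+1}\langle g(\varrho),[\![Z]\!]\rangle_\Gamma+O(h^{N+1}\|Z\|_h).\end{aligned}\tag{B.1}$$
Here $\langle\cdot,\cdot\rangle_N$ is the tensor product quadrature. The single-valued flux
$$g(\varrho)=\tfrac12A(\varrho^++\varrho^-)-\tfrac12K[\![\varrho]\!]$$
is formed with the face normal. Lipschitz coefficients may be frozen anywhere in an element, since this changes only the remainder.

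*Step 2: the interior corrector.* In each block define $r_\alpha$ by (2.5), and put $r=\sum_\alpha r_\alpha$ and $r_\alpha^\perp=r-r_\alpha$. Insert $\varrho=r$ in (B.1).

By (2.1) and (3.7), the volume terms with $A_\alpha r_\alpha$ cancel $(Z,R_0(u))_h$. The frozen function $A_\alpha r_\alpha^\perp$ does not depend on $\xi^\alpha$, so its volume term integrates to the faces. On a face inside a block, Lemma 2.2 gives $g(r)=A_\alpha r_\alpha^\perp$, and these face terms cancel as well.

Two kinds of terms remain on block faces. The first is $-h^{N+1}\sigma\,g(r)\cdot[\![Z]\!]$. The second is a term $h^{N+d}\ell(Z)$ for each element at a block face $y^\alpha\in\{0,1\}$, where
$$\ell(v)=\pm\langle A_\alpha r_\alpha^\perp,v\rangle_{N,\rm face}.$$
Since $N\ge2$, each $r_\beta$ has mean zero. So $\ell$ vanishes on constants.

*Step 3: the layer corrector.* On tensor product polynomials of degree $N$, with frozen matrices $A_\beta$, consider the linear map
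$$\mathcal Tv=\Big(\sum_\beta A_\beta^T\partial_{\xi^\beta}v,\ (\Delta_\beta v)_{\beta\ne\alpha}\Big),\qquad\Delta_\beta v=v|_{\xi^\beta=1}-v|_{\xi^\beta=-1}.$$
We claim that its kernel consists of the constants.

Fix $\beta\ne\alpha$. Suppose that $v$ solves the differential equation in the first component and that $\Delta_\beta v=0$. Then $\partial_{\xi^\beta}v$ solves the same equation. Since $A_\beta$ is invertible, $\partial_{\xi^\beta}v$ is a linear combination of the derivatives of $v$ in the other directions. Hence $\Delta_\beta\partial_{\xi^\beta}v=0$. By induction, $\Delta_\beta\partial_{\xi^\beta}^kv=0$ for all $k$, so $v$ is independent of $\xi^\beta$. This holds for every $\beta\neq\alpha$. Then $A_\alpha^T\partial_{\xi^\alpha}v=0$, and $v$ is constant.

It follows that $\ell$ lies in the range of the adjoint of $\mathcal T$. Thus there are polynomials $\tilde r$ and $z_\beta$ with
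$$\ell(v)=\sum_\beta\langle A_\beta\tilde r,\partial_{\xi^\beta}v\rangle_N+\sum_{\beta\ne\alpha}\langle z_\beta,\Delta_\beta v\rangle_{N,\rm face}.\tag{B.2}$$
Because $\mathcal T$ has constant rank, the solution of least norm is Lipschitz in $(y,t)$.

Place $\tilde r$ on the element, adding the contributions if the element meets several block faces. Extend it by zero outside the layer, and set $V=u+h^{N+1}(r+\tilde r)$.

*Step 4: the remaining terms.* In (B.1), the volume term of $\tilde r$ cancels the first sum in (B.2). Its flux term involves only jumps of $Z$ on faces of the layer.

Sum the terms $h^{N+d}\langle z_\beta,\Delta_\beta Z\rangle$ by parts along each row of elements in direction $\beta$. This produces three contributions:

- Jumps of $Z$ on faces of the layer, with coefficients $O(h^{N+1}\sigma)$.
- Differences of $z_\beta$ between neighboring elements. These are $O(h)$ and contribute $O(h^{N+1}\|Z\|_h)$.
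- End terms on $O(h^{2-d})$ elements. By the Cauchy-Schwarz inequality they contribute at most $Ch^{N+d}\,h^{1-d/2}\,h^{-d/2}\|Z\|_h=Ch^{N+1}\|Z\|_h$.

Since the face weights of the layer have bounded sum, we obtain
$$|(Z,R(V))_h|\le Ch^{N+1}\big(\|Z\|_h+|[\![Z]\!]|_\Gamma\big).$$

Choose $\delta$ in the proof of Corollary 3.3 so small that $\mathcal H(U)\ge cI$. The dissipation in (3.9) then absorbs the jump term, and
$$\dot{\mathcal E}\le C\mathcal E+Ch^{2N+2}.$$
Since $V-u=O(h^{N+1})$, the Gronwall and continuation argument of Corollary 3.3 gives $\max_t\|U-u\|_h\le Ch^{N+1}$. ∎
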